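# Minimum Temporal Spanners: The Limits of Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

A temporal spanner keeps a time-dependent network connected using only some of its connections. Finding a smallest one has long been known to be APX-hard, while the best known approximation ratio is linear in the number $n$ of nodes. In particular, it was open whether a constant ratio is possible.

We show that it is not, even if every edge has a single label and all labels are distinct. For such graphs of maximum degree $\Delta\ge5$, the best ratio achievable in polynomial time is exactly $\Delta/4$, unless $\mathsf{P}=\mathsf{NP}$. This is essentially the ratio of keeping every edge. Without a degree bound, the problem is equivalent to Directed Steiner Forest on acyclic graphs with costs 0 and 1. Hence it is quasi-NP-hard to approximate within $2^{\log^{1-\varepsilon}n}$. Both results come from one construction, which adapts the graph product and the dense cycle graphs that Bilò et al. developed for temporal network creation games. On the positive side, we give a randomized $\mathcal O(n^{2/3}\log^2 n)$-approximation, and we improve the ratio for weighted graphs from $\mathcal O(n^{1+\varepsilon})$ to $\mathcal O(n^{2/3+\varepsilon})$.

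## 1 Introduction

Many networks run on a timetable, and every scheduled connection costs money. A railway operator would like to cancel as many trains as possible while passengers can still travel between any two stations. A company would like to drop as many meetings as possible while news from each employee still reaches all others. Both ask for a smallest set of connections that preserves reachability over time, a *minimum temporal spanner*.

In a static network, any spanning tree is a solution. In a temporal network, the optimum can be anywhere from linear to quadratic in the number of nodes, and computing it is APX-hard [2]. This leaves a wide gap. The known hardness is compatible with a 2-approximation, yet on dense inputs no known guarantee improves on buying a separate reachability tree for every node.

Recently, Bilò et al. [6] studied temporal networks that are built by selfish agents. To construct expensive equilibria, they place many copies of a network side by side and order the time labels so that a path cannot profit from moving between copies. They also pack many long edge-disjoint paths into a few bags of nodes. In this work, we turn these ideas into a reduction. It packs many copies of a hard instance onto the same nodes and forces every spanner to solve each copy separately.

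We fix the notation first and then state our results.

### 1.1 Model and Notation

**Temporal graphs and spanners.** A *temporal graph* $G$ is an undirected graph on $n$ nodes in which each edge carries a nonempty finite set of positive integer labels. An edge together with one of its labels is a *time edge*. The largest label is the *lifetime*. A walk is *temporal* if it uses time edges with non-decreasing labels. A node $u$ *reaches* $v$ if there is a temporal walk, or equivalently a temporal path, from $u$ to $v$. The graph is *temporally connected* if every node reaches every node.

A *spanner* of $G$ is a set of time edges that forms a temporally connected graph on all nodes of $G$. The problem *Minimum Temporal Spanner* (MTS) asks for a smallest spanner of a temporally connected graph. We denote its size by $\mathrm{OPT}(G)$. In *weighted* MTS, the time edges have nonnegative weights and the total weight is minimized.

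For a node $y$ and a time $t$, all nodes that $y$ reaches with labels at least $t$ can be reached this way within a single tree. The same holds for the nodes that reach $y$ with labels at most $t$. Hence every inclusion minimal spanner has between $n-1$ and $n(n-1)$ time edges.

A temporal graph is *simple* if each edge has one label. It is *happy* if, in addition, adjacent edges have different labels [7]. Hardness for happy graphs carries over to the other common models, since it does not matter there whether labels must increase strictly, or whether we count edges or time edges.

**Acyclic Steiner Forest.** An instance $I$ of *Acyclic Steiner Forest* (ASF) consists of a directed acyclic graph $D$, a set of $h\ge1$ *heavy* arcs, and a set of *demands* $(a,b)$ such that $D$ contains a path from $a$ to $b$. All other arcs are *light*. A *solution* is a set of heavy arcs that, together with the light arcs, contains a path for every demand. We write $\mathrm{opt}(I)$ for the size of a smallest solution. By attaching new nodes with light arcs, we may assume that the endpoints of all demands are pairwise distinct.

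### 1.2 Our Contribution

Our main result is that MTS has no constant-factor approximation unless $\mathsf P=\mathsf{NP}$, together with the exact approximation threshold for happy graphs of bounded degree. Table 1 lists our bounds.

| Input | Hard to approximate within | Achievable ratio |
|---|---|---|
| Happy, fixed maximum degree $\Delta\ge5$ | $\Delta/4-\varepsilon$ (Thm. 10) | $\Delta/4$ (Thm. 10) |
| Simple, fixed lifetime $\lambda\ge14$ | $(\lambda-11)/2-\varepsilon$ (Thm. 11) | $\lambda$ (known) |
| General | $2^{\log^{1-\varepsilon}n}$ (Cor. 14); previously APX-hard [2] | $\mathcal O(n^{2/3}\log^2n)$ (Thm. 15); previously $\mathcal O(n)$ |
| Weighted | $2^{\log^{1-\varepsilon}n}$ [2] | $\mathcal O(n^{2/3+\varepsilon})$ (Thm. 15); previously $\mathcal O(n^{1+\varepsilon})$ [2] |

*Table 1: Hardness in the first two rows assumes $\mathsf P\ne\mathsf{NP}$. In the last two rows it assumes $\mathsf{NP}\not\subseteq\mathsf{DTIME}(n^{\operatorname{polylog}n})$.*

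In Section 2, we transform an ASF instance $I$ and an integer $\sigma$ into a happy graph whose minimum spanner has about
$$\Big(2+\frac\sigma2\cdot\frac{\mathrm{opt}(I)}h\Big)\,n$$
edges. In Section 3, we derive all hardness results from this formula and then present the algorithm. In terms of $n$ alone, our upper and lower bounds do not match.

### 1.3 Related Work

Kempe, Kleinberg, and Kumar [14] initiated the study of sparse temporal spanners. The work closest to ours is by Axiotis and Fotakis [2]. They construct graphs whose spanners all have $\Omega(n^2)$ edges, and they prove that MTS is APX-hard. For weighted MTS, they show hardness within $2^{\log^{1-\varepsilon}n}$ and give the ratio $\mathcal O(\min\{n^{1+\varepsilon},(\Delta M)^{2/3+\varepsilon}\})$, where $M$ is the number of time edges. Weights cannot simply be replaced by subdivided edges, because a spanner must also connect the new nodes.

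Akrida et al. [1] show that maximizing the number of removed time edges is APX-hard. Casteigts et al. [8] recently proved that the exact problem remains hard in happy graphs. Temporal cliques have spanners of size $7n$ that can be computed efficiently [4], which gives a constant ratio in that special case. To our knowledge, no superconstant hardness and no sublinear ratio was known for MTS.

Our construction starts from two tools of Bilò et al. [6]. From their graph product we take the time-ordered arrangement of copies, as well as the rule that rows are traversed before columns. From their dense cycle graphs we take bags of odd and even nodes, with labels determined by index differences. Giving each long path its own time step and its own endpoints is an idea from the lower bound in [2]. Replicating an instance to make auxiliary edges negligible is standard for static spanners [15].

Our algorithm follows the framework for Directed Steiner Forest of Feldman, Kortsarz, and Nutov [13] and Berman et al. [5]. A black-box application of their results gives a ratio that depends on the number of time edges. We show how to make it depend only on the number of nodes.

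## 2 Spanners of Product Graphs

In this section, we construct the graphs behind our hardness results and determine the size of their minimum spanners.

Intuitively, we take $\sigma^2$ copies of an ASF instance and replace each heavy arc by a long path. The copies of this path share their inner nodes, so connecting those nodes is cheap compared with buying all the paths. A temporal path may switch between copies at a shared node, but only to a copy of higher rank. Therefore it can never return to the copy in which it started.

Fix integers $\sigma\ge1$ and $\ell\ge12$. The copies are indexed by $\Gamma=\{1,\dots,\sigma\}\times\mathbb Z_\sigma$. The *rank* of $\gamma=(s,c)$ is $r(\gamma)=\lceil s/2\rceil$.

**Definition 1 (bundle).** A *bundle* has bags $B_1,\dots,B_\ell$. For each $c\in\mathbb Z_\sigma$, the bag $B_j$ contains an *odd* node $v_{j,c}$ and an *even* node $v'_{j,c}$. For each $\gamma=(s,c)\in\Gamma$, the bundle also has an *entry node*, an *exit node*, and a path between them, called *strand* $\gamma$. The strand visits $B_1,\dots,B_\ell$ in this order. In $B_j$ it uses $v_{j,c+js}$ if $s$ is odd, and $v'_{j,c+js}$ if $s$ is even.

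**Lemma 2.** *The strands of a bundle are edge-disjoint, and strands of equal rank are node-disjoint. Every odd node lies on $\lceil\sigma/2\rceil$ strands, and every even node lies on $\lfloor\sigma/2\rfloor$ strands.*

*Proof.* An edge at an entry or exit node belongs to one strand only. For an edge between consecutive bags, the difference of the indices determines $s$, and then either index determines $c$.

For fixed $s$ and $j$, the map $c\mapsto c+js$ is a bijection. Thus the strands with first coordinate $s$ cover every bag node of the corresponding parity exactly once. This gives the stated counts. Two strands of equal rank either have the same first coordinate or use nodes of different parity, so they are node-disjoint. ∎

We now insert one bundle for each heavy arc. Let $t$ assign to the nodes of $D$ the smallest integers $t(w)\ge4$ such that
$$t(w')\ge\begin{cases}t(w)+2&\text{for every light arc }(w,w'),\\ t(w)+\lceil\sigma/2\rceil+2&\text{for every heavy arc }(w,w').\end{cases}$$
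These values can be computed in topological order. Let $T=\max_w t(w)$.

**Definition 3 (product).** The *product* $\Pi$ has a *main node* $w_\gamma$ for each node $w$ of $D$ and each $\gamma\in\Gamma$.

1. For each light arc $(w,w')$ and each $\gamma$, we join $w_\gamma$ to $w'_\gamma$ through a new node. The two edges have labels $t(w)+1$ and $t(w')$, in this order.
2. For each heavy arc $(w,w')$, we add a new bundle. For each $\gamma$, all edges of strand $\gamma$ get the label $t(w)+1+r(\gamma)$. Its entry node is joined to $w_\gamma$ with label $t(w)+1$. Its exit node is joined to $w'_\gamma$ with label $t(w')$.

In both cases, we call the resulting path from $w_\gamma$ to $w'_\gamma$ the *$\gamma$-copy* of the arc.

The next lemma shows that sharing the bags creates no new routes within a copy.

**Lemma 4.** *The temporal paths in $\Pi$ from $a_\gamma$ to $b_\gamma$ are exactly the $\gamma$-copies of the directed paths from $a$ to $b$ in $D$.*

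*Proof.* The copy of a directed path is temporal by the choice of $t$.

Conversely, split a temporal path at its main nodes. Each piece runs through the middle node of a light arc or through the bundle of a heavy arc. Call this arc $(w,w')$. If it is light, then the piece is a copy of the arc in forward direction, since $t(w)+1<t(w')$.

Suppose that the arc is heavy. Entry and exit nodes have degree two in $\Pi$, so the piece contains strand edges. Their labels lie strictly between $t(w)+1$ and $t(w')$. Hence the piece enters the bundle from some $w_\delta$ along strand $\delta$ and leaves it along some strand $\delta'$ towards $w'_{\delta'}$. As labels do not decrease, we have $r(\delta)\le r(\delta')$. If the ranks are equal, then all strand edges of the piece have the same label. By Lemma 2, we then have $\delta=\delta'$, and the piece contains the whole strand.

So the rank never decreases from one main node to the next. The path starts and ends in copy $\gamma$, so the rank is constant. Therefore every piece is the $\gamma$-copy of an arc. ∎

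The product need not be temporally connected. We extend it so that all pairs except the demands become connected. The extension costs two edges per bag node, plus a number of edges that does not depend on $\ell$.

**Definition 5 (connected product).** Let $(a_1,b_1),\dots,(a_p,b_p)$ be the pairs $(a_\gamma,b_\gamma)$ over all demands $(a,b)$ and all $\gamma\in\Gamma$. Add four new nodes $a_0,b_0,a_{p+1},b_{p+1}$. We call $a_0,\dots,a_{p+1}$ *sources* and $b_0,\dots,b_{p+1}$ *sinks*. The *connected product* $G$ arises from $\Pi$ in three steps.

1. *Rows and columns.* Add nodes $y_{i,j}$ and $y'_{i,j}$ for $0\le i,j\le p+1$.
   - Row $i$ is the path $a_i,y_{i,0},\dots,y_{i,p+1}$ with label $3$.
   - Column $j$ is the path $y'_{0,j},\dots,y'_{p+1,j},b_j$ with label $T+1$.
   - The *crossing* $\{y_{i,j},y'_{i,j}\}$ has label $4$. It is present unless $1\le i=j\le p$.
2. *Helpers.* Consider each node $u$ that exists after Step 1 and lies in no bag. If $u$ is not a source, join it to a new helper node with label $1$. If $u$ is not a sink, join it to another new helper node with label $T+3$.
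3. *Long paths.* Let $U$ consist of the bag nodes, the helpers, and a new node $z$. If $\sigma$ is even, let $U^-=U$. If $\sigma$ is odd, let $U^-$ be $U$ without the odd bag nodes, and add all *pair edges* $\{v_{j,c},v'_{j,c}\}$ with label $1$. Finally, add two paths without creating parallel edges:
   - a path $P^-$ with label $2$ from $z$ to $a_0$ on the node set $U^-\cup\{a_0\}$;
   - a path $P^+$ with label $T+2$ from $b_0$ to $z$ on the node set $U\cup\{b_0\}$.

By Lemma 2, every bag node has degree $\sigma+4$ in $G$. A main node has its degree in $D$ plus two, and all other nodes have degree at most five.

The long paths exist and can be found in polynomial time. Indeed, $|U|\ge|U^-|\ge\sigma\ell\ge2\sigma+10$, and no node of $U$ has more than $\sigma+4$ neighbors. By Dirac's theorem, the non-adjacent pairs contain a Hamiltonian cycle on $U^-$, and after adding $P^-$ they contain one on $U$. We open each cycle at $z$. There are two ways to do so, which lets us avoid ending at the helper of $a_0$ or $b_0$, respectively.

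The graph $G$ is simple. We obtain a happy graph $G'$ by sorting the edges by label and numbering them consecutively. Ties are broken so that the numbers increase along all strands, rows, columns, and long paths, in the directions given above. Every temporal path of $G'$ is temporal in $G$. Thus it suffices to prove upper bounds for $G'$ and lower bounds for $G$.

Let $N=2\sigma h\ell$ be the number of bag nodes. The numbers of nodes and edges are
$$n=N+n_0\qquad\text{and}\qquad m=2N+\sigma^2\ell h+m_0,$$
where $n_0,m_0\ge0$ are polynomially bounded in $|I|$ and $\sigma$ and do not depend on $\ell$.

**Lemma 6.** *The graph $G'$ has a spanner with at most $2N+\sigma^2\ell\cdot\mathrm{opt}(I)+m_0$ edges.*

*Proof.* Delete the strand edges of all heavy arcs outside an optimal solution. The number of remaining edges is within the stated bound.

Every source $a_i$ reaches every sink $b_j$ using edges with original labels in $[3,T+1]$. If $1\le i=j\le p$, it follows the copy of a directed path of the solution. Otherwise it uses row $i$, a crossing, and column $j$.

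Every node that is not a source reaches $a_0$ along $P^-$, possibly after one edge of label $1$. Similarly, $b_0$ reaches every node that is not a sink along $P^+$, possibly followed by one edge of label $T+3$.

Now let $u$ and $v$ be any two nodes. If $u$ is not a source, we first travel to $a_0$. From the source we travel to $v$ if it is a sink. Otherwise we travel to $b_0$ and then to $v$. This walk is temporal in $G'$. ∎

We next show that no spanner is much smaller. The nodes $a_{p+1}$ and $b_{p+1}$ serve to make the long paths indispensable.

**Lemma 7.** *Let $H$ be a spanner of $G$. For $\gamma\in\Gamma$, let $K_\gamma$ be the set of heavy arcs whose $\gamma$-copy is contained in $H$. Then every $K_\gamma$ is a solution of $I$, and*
$$|H|\ge2N+\ell\sum_{\gamma\in\Gamma}|K_\gamma|.$$

*Proof.* Consider a temporal path from $a_i$ to $b_i$ with $1\le i\le p$. The node $a_i$ has no label below $3$, and $b_i$ has none above $T+1$. So the path only uses rows, crossings, columns, and edges of $\Pi$.

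If the path starts along row $i$, then it must leave this row by a crossing into a column $j\ne i$. It cannot leave that column, so it misses $b_i$. Hence the path starts in $\Pi$, and it is then too late for rows and crossings. It could enter a column $j$ only at $b_j$ and could not leave it again. Thus the path lies entirely in $\Pi$. By Lemma 4, every $K_\gamma$ is a solution.

Next, consider a temporal path from $z$ to $b_{p+1}$. Its labels lie in $[2,T+1]$, so it enters column $p+1$ through a crossing. Before its first crossing, it only uses the labels $2$ and $3$. The only node that lies on both $P^-$ and a row is $a_0$. Therefore $H$ contains all of $P^-$.

If $\sigma$ is odd, then $H$ also contains every pair edge. Without its pair edge, an odd node has no label below $5$. It could then enter column $p+1$ only with label $T+3$, which is too late to reach $b_{p+1}$.

Finally, consider a temporal path from $a_{p+1}$ to $z$. Its labels lie in $[3,T+2]$. It leaves row $p+1$ through a crossing and afterwards only uses the labels $T+1$ and $T+2$. The only node that lies on both a column and $P^+$ is $b_0$. Therefore $H$ contains all of $P^+$.

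The long paths and the pair edges contribute $2|U|\ge2N$ edges. The strands are edge-disjoint, and each has more than $\ell$ edges. ∎

For large $\ell$, the two bounds nearly coincide.

**Theorem 8.** *Given an ASF instance $I$, an integer $\sigma\ge1$, and $\varepsilon>0$, we can choose $\ell$ and construct $G$ and $G'$ in time polynomial in $|I|$, $\sigma$, and $1/\varepsilon$ such that both graphs are temporally connected and satisfy*
$$\left|\frac{\mathrm{OPT}}n-\Big(2+\frac\sigma2\cdot\frac{\mathrm{opt}(I)}h\Big)\right|\le\varepsilon\qquad\text{and}\qquad\left|\frac mn-\Big(2+\frac\sigma2\Big)\right|\le\varepsilon.$$
*The graph $G$ is simple with lifetime $T+3$, and $G'$ is happy. If $D$ has maximum total degree at most three, then both graphs have maximum degree $\sigma+4$.*

*Proof.* Let $\rho=\sigma\cdot\mathrm{opt}(I)/(2h)$. Then $\rho\le\sigma/2$ and $\rho N=\sigma^2\ell\cdot\mathrm{opt}(I)$. Lemmas 6 and 7 give
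$$(2+\rho)N\le\mathrm{OPT}(G)\le\mathrm{OPT}(G')\le(2+\rho)N+m_0.$$
Moreover, $m=(2+\sigma/2)N+m_0$. Choose the smallest $\ell\ge12$ with $\varepsilon N\ge m_0+(2+\sigma/2)n_0$. Both estimates now follow from $n=N+n_0$. ∎

## 3 Approximability of Spanners

In this section, we apply Theorem 8 to graphs of bounded degree or lifetime, and then to general graphs. We finish with the approximation algorithm.

### 3.1 Bounded Degree and Bounded Lifetime

To use the full range of Theorem 8, we need instances in which $\mathrm{opt}(I)/h$ is close to $0$ or close to $1$. Vertex covers of hypergraphs provide them.

**Theorem 9 (Dinur, Guruswami, Khot, and Regev [11]).** *For every $\eta>0$ there is a $q$ such that it is NP-hard to distinguish whether a minimum vertex cover of a $q$-uniform hypergraph contains at most an $\eta$-fraction or at least a $(1-\eta)$-fraction of the vertices.*

The construction in [11] has vertex weights. As usual, they are removed by cloning each vertex in proportion to its rounded weight and replacing each hyperedge by all its cloned versions.

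For a hypergraph $F$, we define an ASF instance $I_F$ as follows. Each vertex $v$ becomes a heavy arc $(v^{\rm in},v^{\rm out})$. Each hyperedge $f$ becomes a demand $(a_f,b_f)$, with light arcs $(a_f,v^{\rm in})$ and $(v^{\rm out},b_f)$ for all $v\in f$. The solutions of $I_F$ are exactly the vertex covers of $F$.

We also need a version $I'_F$ of maximum degree three. Replace each node by a directed path of light arcs, and attach its arcs to distinct nodes of this path, incoming arcs first. A demand starts at the first node of the path for $a_f$ and ends at the last node of the path for $b_f$. This does not change the solutions.

**Theorem 10.** *Fix $\Delta\ge5$ and a sufficiently small $\varepsilon>0$. For happy graphs of maximum degree $\Delta$, it is NP-hard to distinguish*
$$\mathrm{OPT}\le(2+\varepsilon)n\qquad\text{from}\qquad\mathrm{OPT}\ge(\Delta/2-\varepsilon)n.$$
*On these graphs, MTS has a polynomial-time $\Delta/4$-approximation, and every smaller constant ratio is NP-hard.*

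*Proof.* Let $\sigma=\Delta-4$, and take $F$ from Theorem 9 with $\eta=\varepsilon/\sigma$. Apply Theorem 8 to $I'_F$ with error $\varepsilon/2$. In the first case of Theorem 9,
$$\mathrm{OPT}(G')/n\le2+\sigma\eta/2+\varepsilon/2=2+\varepsilon.$$
In the second case,
$$\mathrm{OPT}(G')/n\ge2+\sigma(1-\eta)/2-\varepsilon/2=\Delta/2-\varepsilon.$$
The quotient of these bounds tends to $\Delta/4$ as $\varepsilon\to0$.

For the algorithm, test all sets of at most $\Delta$ edges, and remove a largest one whose removal leaves a spanner. Subsets of removable sets are removable, so the result is optimal if fewer than $\Delta$ edges are removed. Otherwise $n\ge4$, and at most $\Delta n/2-\Delta=\frac\Delta4(2n-4)$ edges remain. By the gossip theorem [3], every temporally connected happy graph on $n\ge4$ nodes has at least $2n-4$ edges. ∎

In a graph of lifetime $\lambda$, keeping a spanning forest for each label is a $\lambda$-approximation; compare [6]. This is optimal up to a factor of about two.

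**Theorem 11.** *For every fixed $\lambda\ge14$, it is NP-hard to approximate MTS on simple graphs of lifetime $\lambda$ within any constant smaller than $(\lambda-11)/2$.*

*Proof.* Apply Theorem 8 to $I_F$ with $\sigma=2(\lambda-13)$. The four layers of $I_F$ receive values $t$ of at most $4$, $6$, $\lambda-5$, and $\lambda-3$, and the last value is attained. So $G$ has lifetime $\lambda$. By Theorem 9, it is NP-hard to distinguish whether $\mathrm{OPT}(G)/n$ is close to $2$ or close to $2+\sigma/2=\lambda-11$, with an arbitrarily small constant error. ∎

For the objective of Akrida et al. [1], the same instances raise APX-hardness to polynomial hardness.

**Corollary 12.** *There is a $\delta>0$ such that the maximum number of edges that can be removed while keeping a spanner is NP-hard to approximate within $n^\delta$, even in happy graphs of maximum degree five.*

*Proof.* Let $F$ be a graph with $h$ vertices and independence number $\alpha$. Then $\mathrm{opt}(I'_F)=h-\alpha$. Theorem 8 with $\sigma=1$ and $\varepsilon=1/(8h)$ gives
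$$\Big|\frac{2h}n\big(m-\mathrm{OPT}(G')\big)-\alpha\Big|\le\frac12.$$
An $n^\delta$-approximation therefore estimates $\alpha$ within a factor of $3n^\delta$. Since $n$ is polynomial in $h$, this factor is below $\sqrt h$ for small $\delta$ and large $h$. Estimating $\alpha$ within $\sqrt h$ is NP-hard [17]. ∎

### 3.2 General Graphs

For large $\sigma$, the additive term $2$ in Theorem 8 is negligible. The construction then preserves approximation ratios.

**Theorem 13.** *Let $\beta$ be non-decreasing and let $\varepsilon>0$ be fixed. A polynomial-time $\beta(n)$-approximation for MTS on happy graphs yields one with ratio $(1+\varepsilon)\beta(|I|^{\mathcal O(1)})$ for ASF. Conversely, a $\beta(|I|)$-approximation for ASF yields a $\beta(n^{\mathcal O(1)})$-approximation for MTS on happy graphs.*

*Proof.* Instances with $\mathrm{opt}(I)=0$ are easy to recognize, so assume $\mathrm{opt}(I)\ge1$. Choose $\sigma=\lceil6h/\varepsilon\rceil$ and $\ell=\max\{12,m_0\}$. Then
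$$2N+m_0\le3N=6\sigma h\ell\le\varepsilon\sigma^2\ell,$$
and Lemma 6 gives $\mathrm{OPT}(G')\le(1+\varepsilon)\sigma^2\ell\cdot\mathrm{opt}(I)$. Given a spanner $H$ of $G'$, return the smallest set $K_\gamma$ from Lemma 7. It is a solution of size at most $|H|/(\sigma^2\ell)$.

The converse is a standard time expansion. Create a heavy arc $(e^{\rm in},e^{\rm out})$ for each edge $e$. Add a light arc $(e^{\rm out},f^{\rm in})$ whenever $e$ and $f$ share a node and $f$ has the larger label. For each ordered pair of distinct nodes $u,v$, add a demand $(a_{uv},b_{uv})$. Add light arcs $(a_{uv},e^{\rm in})$ for all $e\ni u$ and $(e^{\rm out},b_{uv})$ for all $e\ni v$.

A temporal path from $u$ to $v$ gives a directed path for this demand. In the other direction, induction along a directed path shows that $u$ reaches both endpoints of each of its edges $e$ no later than the label of $e$. Hence the solutions are exactly the spanners. ∎

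In *Min-Rep*, both sides of a bipartite graph are partitioned into groups. The task is to select as few vertices as possible such that any two groups joined by an edge are also joined by an edge between selected vertices. For every $\varepsilon>0$, instances of size $s$ cannot be approximated within $2^{\log^{1-\varepsilon}s}$ in polynomial time unless $\mathsf{NP}\subseteq\mathsf{DTIME}(n^{\operatorname{polylog}n})$ [15].

**Corollary 14.** *Unless $\mathsf{NP}\subseteq\mathsf{DTIME}(n^{\operatorname{polylog}n})$, MTS on happy graphs has no polynomial-time $2^{\log^{1-\varepsilon}n}$-approximation for any $\varepsilon\in(0,1)$. If Min-Rep is hard to approximate within some polynomial factor, then so is MTS on happy graphs.*

*Proof.* We use the encoding of Dodis and Khanna [12]. Each vertex $v$ becomes a heavy arc $(v^{\rm in},v^{\rm out})$. Each edge from a left vertex $u$ to a right vertex $v$ becomes a light arc $(u^{\rm out},v^{\rm in})$. Each adjacent pair of a left group $A$ and a right group $B$ becomes a demand $(a,b)$, with light arcs $(a,u^{\rm in})$ for $u\in A$ and $(v^{\rm out},b)$ for $v\in B$. The solutions of the two instances coincide.

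Both claims now follow from Theorem 13, since $n=s^{\mathcal O(1)}$. For the first claim, note that $2\cdot2^{\log^{1-\varepsilon}n}\le2^{\log^{1-\varepsilon/2}s}$ for large $s$. ∎

### 3.3 A Sublinear Approximation

We conclude with an algorithm that allows any number of labels per edge.

**Theorem 15.** *MTS has an $\mathcal O(n^{2/3}\log^2n)$-approximation. For every fixed $\varepsilon>0$, weighted MTS has an $\mathcal O(n^{2/3+\varepsilon})$-approximation. Both algorithms run in expected polynomial time.*

We treat both versions together and write $w(e)$ for the weight of a time edge $e$. We rename the labels so that they are consecutive.

We may assume that all weights are positive integers and that the optimum is at most $2n^2$. This holds in the unweighted case. In the weighted case, an optimum of zero is easy to recognize. Otherwise, guess a value $W$ between the optimum and twice the optimum, and replace $w(e)$ by $\lfloor w(e)n^2/W\rfloor+1$. Since minimal spanners have fewer than $n^2$ time edges, the new optimum is at most $2n^2$. The rounding loses a factor of at most four.

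By trying all values, we may also assume that we know the optimum $\tau$. Let $R=n^{2/3}$, and call a temporal walk *short* if its weight is at most $\tau/R$. Short walks correspond to paths in an acyclic graph of polynomial size, whose states record the current node, the current time, and the weight so far.

For a pair $(u,v)$, let $V_{uv}$ be the set of nodes on short walks from $u$ to $v$. The pair is *thick* if $|V_{uv}|\ge R$, and *thin* otherwise. Thick pairs are cheap to connect because a single path from $u$ to a node $y$ serves all departure times at $y$.

**Lemma 16.** *All thick pairs can be connected in polynomial time with weight $\mathcal O(R\tau\log n)$.*

*Proof.* Greedily choose a set $Y$ of $\mathcal O((n/R)\log n)$ nodes that meets $V_{uv}$ for every thick pair. For each $y\in Y$ and each node $u$, buy a short walk from $u$ to $y$ with earliest arrival and a short walk from $y$ to $u$ with latest departure, if they exist. The total weight is at most $2n|Y|\tau/R\in\mathcal O(R\tau\log n)$.

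A thick pair $(u,v)$ has a short walk through some $y\in Y$, and both parts of this walk are short. The walk we bought from $u$ to $y$ arrives no later than the first part. The walk we bought from $y$ to $v$ departs no earlier than the second part. Hence they can be concatenated. ∎

Let $Q$ be the set of pairs that are not yet connected. All of them are thin. We consider a linear program with a variable $x_e\ge0$ for each time edge and a flow along short walks for each pair in $Q$. Its constraints are:

1. $\sum_e w(e)x_e\le\tau$.
2. The flow of each pair has value at most $1$ and sends at most $x_e$ through each time edge $e$, counted with multiplicity.
3. The flow values sum to at least $|Q|/2$.

Written with flows in the state graph, the program has polynomial size. To round it, we group the labels into polynomially many blocks. This makes the number of relevant cuts independent of the lifetime.

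**Lemma 17.** *If the program is feasible, then we can connect a third of the pairs in $Q$ with weight $\mathcal O(R\tau\log n)$, in expected polynomial time.*

*Proof.* By Constraints 2 and 3, at least $|Q|/3$ pairs have flow value at least $1/4$. Sample each time edge independently with probability $\min\{1,104R\,x_e\ln n\}$.

Fix such a pair $(u,v)$. For a function $\theta$ that assigns a label, $0$, or $\infty$ to each node of $V_{uv}$, with $\theta(u)=0$ and $\theta(v)=\infty$, let
$$C_\theta=\{(\{y,y'\},t)\mid y,y'\in V_{uv},\ \theta(y)\le t<\theta(y')\},$$
where only time edges of the input are included.

Every short walk from $u$ to $v$ meets $C_\theta$. To see this, take its first step, from $y$ to $y'$ at time $t$, that satisfies $t<\theta(y')$. It exists because $\theta(v)=\infty$. Since it is the first such step, we have $\theta(y)\le t$. It follows that $x(C_\theta)\ge1/4$. On the other hand, if the sample does not connect $u$ to $v$, then its earliest arrival times define a function $\theta$ for which the sample misses $C_\theta$.

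The *mass* of a set of labels is the sum of $x_e$ over the time edges with these labels. The total mass is at most $\tau\le2n^2$. Partition the labels greedily into maximal intervals of mass at most $1/(8n)$, where a label of larger mass forms an interval of its own. We call these intervals *blocks*. Any two consecutive blocks have total mass greater than $1/(8n)$, so there are at most $32n^3+1$ blocks.

Obtain $C'_\theta$ from $C_\theta$ by discarding the time edges of every block that has several labels and contains a value of $\theta$. At most $n$ blocks are discarded, so $x(C'_\theta)\ge1/8$. Moreover, $C'_\theta$ is determined by knowing, for each $y$, whether $\theta(y)$ is $0$ or $\infty$, or else which block contains it. As the pair is thin, there are at most $(32n^3+3)^R\le n^{9R}$ such sets. The sample misses each of them with probability at most $n^{-13R}$.

Thus the pair stays unconnected with probability at most $n^{-4}$. With probability at least $3/4$, all pairs of flow value at least $1/4$ are connected. By Markov's inequality, the sample has weight at most $208R\tau\ln n$ with probability at least $1/2$. We repeat the sampling until both events occur. ∎

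If the program is infeasible, then many pairs have long paths in an optimal spanner, and these paths must overlap. For weighted graphs we use the following result. In a directed graph with $k$ demands, a *junction tree* is the union of an in-tree and an out-tree with a common root. Its *density* is its weight divided by the number of demands it connects through the root. For every fixed $\varepsilon>0$, a junction tree of density within $\mathcal O(k^\varepsilon)$ of the minimum can be found in polynomial time [9].

**Lemma 18.** *If the program is infeasible, then in polynomial time we can connect some number $k\ge1$ of pairs in $Q$ with weight $\mathcal O(R\tau k/|Q|)$ in the unweighted case, and with weight $\mathcal O(n^\varepsilon R\tau k/|Q|)$ in the weighted case.*

*Proof.* Fix an optimal spanner and a temporal path in it for each pair in $Q$. More than half of these paths have weight above $\tau/R$, since otherwise the short ones would give a feasible solution. Their weights sum to more than $|Q|\tau/(2R)$, while the spanner has weight $\tau$. Hence some time edge lies on at least $|Q|/(2R)$ of the paths. Let $t$ be its label and let $y$ be one of its endpoints. For each of these pairs $(u,v)$, the node $u$ reaches $y$ with labels at most $t$, and $y$ reaches $v$ with labels at least $t$.

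In the unweighted case, try all choices of $y$ and $t$, and buy the two reachability trees that connect the most pairs. They have at most $2(n-1)\le2\tau$ time edges and connect $k\ge|Q|/(2R)$ pairs.

In the weighted case, form the directed graph on the states $(y,t)$. It has free arcs for waiting and two opposite arcs of weight $w(e)$ for each time edge $e$. A pair $(u,v)\in Q$ becomes a demand from the first state of $u$ to the last state of $v$. The argument above gives a junction tree of weight at most $4\tau$ that connects at least $|Q|/(2R)$ demands. We apply the algorithm of [9] with $\varepsilon/2$. ∎

*Proof of Theorem 15.* Apply Lemma 16, and then apply Lemma 17 or Lemma 18 until $Q$ is empty. Lemma 17 is used $\mathcal O(\log n)$ times, for a total weight of $\mathcal O(R\tau\log^2n)$. Over all uses of Lemma 18, the fractions $k/|Q|$ sum to at most $\sum_{i\le n^2}1/i\in\mathcal O(\log n)$. This gives the unweighted bound, and the weighted bound follows after rescaling $\varepsilon$. ∎

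## 4 Conclusion and Outlook

We showed that unit weights and distinct labels do not make minimum temporal spanners easy to approximate. In happy graphs of bounded degree, keeping almost every edge already achieves the best possible ratio. In general happy graphs, the problem is equivalent to Acyclic Steiner Forest. Nevertheless, a sublinear ratio is achievable, even with weights and multiple labels.

The gap between $2^{\log^{1-\varepsilon}n}$ and roughly $n^{2/3}$ remains open. By Theorem 13, polynomial hardness for happy graphs would also give polynomial hardness for Directed Steiner Forest. On the algorithmic side, it would be interesting to exploit unit weights further, as has been done for static graphs [10]. Finally, our bounds for lifetime $\lambda$ differ by a factor of about two, and we do not know which of them is closer to the truth.
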